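\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Rips}{\mathcal R}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\DR}{\mathcal{DR}}
\newcommand{\CR}{\mathcal{CR}}
\newcommand{\GPr}{d_{GPr}}
\newcommand{\dden}{d_{\mathrm{den}}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bV}{\mathbf V}
\newcommand{\be}{\mathbf e}
\newcommand{\tC}{\widetilde C}
\DeclareMathOperator{\im}{im}
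\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Bary}{Bary}

\title[Robust 2-parameter persistence in polynomial time]{Robust 2-parameter persistent homology in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The subdivision-Rips bifiltration of a finite metric space is 1-Lipschitz for the Gromov--Prohorov distance, hence robust to outliers, but it has exponential size. Its known substitutes of polynomial size are stable only up to a constant factor in the scale. We show that this conflict is unavoidable for bifiltrations and that it disappears for persistence modules. Every functorial, outlier-robust bifiltration extending the Rips filtration has superpolynomially many components on some inputs. Nevertheless, in each homological degree we construct a bipersistence module of an arbitrary finite metric space which is 1-Lipschitz for the Gromov--Prohorov distance, extends Rips persistent homology, lies between subdivision-Rips and degree-Rips homology, and has a fully polynomial randomized approximation scheme with no error in the scale parameter. The construction takes homology with coefficients in a random secret sharing scheme.
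\end{abstract}
\maketitle

\section{Introduction}

\subsection{Robustness and Size}
The persistent homology of the Rips filtration $\Rips(X)$ is defined for every finite metric space $X$ and, in each degree, is computable in polynomial time. A single outlier can change it drastically. Bifiltrations indexed by a density $k$ and a scale $r$ are meant to repair this defect.

Blumberg and Lesnick \cite[Theorems 1.6 and 1.7]{BL} determined how well the two standard parameter-free choices succeed. For Sheehy's subdivision-Rips bifiltration $\SR(X)$ \cite{Sheehy}, their result gives
\begin{equation}\label{Eq:BL}
d_I(H_i\SR(X),H_i\SR(Y))\le \GPr(\mu_X,\mu_Y).
\end{equation}
Here $d_I$ is the interleaving distance, $\GPr$ is the Gromov--Prohorov distance, and $\mu_X$ is the uniform probability measure on $X$. However, $\SR(X)$ has exponential size, and deciding whether $H_0\SR(X)_{k,r}\neq0$ is the clique problem. The degree-Rips bifiltration $\DR(X)$ \cite{LW} has skeleta of polynomial size, but it is stable only up to a factor $3$ in the scale, and it is discontinuous for $\GPr$.

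The problem of approximating $\SR(X)$ efficiently was raised in \cite{BL}. Lesnick and McCabe \cite{LM} gave a construction with polynomial-size skeleta that lowers the factor $3$ to $2$ (see also \cite{HS}), and proved that $\SR(X)$ has no closer approximation of polynomial size. They singled out the underlying question as open: is there \emph{any} construction that is robust in the sense of \eqref{Eq:BL}, efficiently computable, and defined for all finite metric spaces?

\subsection{Our Results}
The answer depends on whether one asks for a diagram of spaces or for a diagram of vector spaces. Rank invariants, fibered barcodes and the other usual summaries need only the latter, and there the answer is positive.

Fix a degree $i\ge0$ and a coefficient field $\F$, either $\mathbb Q$ or $\mathbb Z/p$. A \emph{data set} is a non-empty finite pseudometric space, so repeated points are allowed.

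\begin{theorem}\label{Thm:Main}
One can assign to every data set $X$ a bipersistence module $M_i(X)$ with the following properties.
\begin{enumerate}[(i)]
\item For all data sets $X$ and $Y$,
\[d_I(M_i(X),M_i(Y))\le \GPr(\mu_X,\mu_Y).\]
\item The natural map from subdivision-Rips to degree-Rips homology factors as
\[H_i\SR(X)\xrightarrow{\ \alpha\ } M_i(X)\longrightarrow H_i\DR(X).\]
For $k\le 1/|X|$ both maps are isomorphisms at every index $(k,r)$, so that $M_i(X)_{k,-}\cong H_i\Rips(X)$.
\item There are natural maps $M_i(X)_{k,r}\to H_i\SR(X)_{k,2r}$ which form an interleaving with $\alpha$.
\end{enumerate}
\end{theorem}

Let $\dden\ge d_I$ be the interleaving distance in which only the density parameter may be shifted. The module $M_i(X)$ involves no choice of parameter, and it is canonical up to $\dden$-distance zero (Proposition~\ref{Prop:Limit}).

\begin{theorem}\label{Thm:Algorithm}
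There is a randomized algorithm which, given a data set $X$ with $n$ points and $\epsilon\in(0,\frac12]$, runs in time polynomial in $n$ and $1/\epsilon$ and returns a bipersistence module $\widehat M(X)$, as a diagram of matrices on a finite grid. With probability at least $1-\epsilon$,
\[\dden(\widehat M(X),M_i(X))<\epsilon.\]
\end{theorem}

The algorithm is Gaussian elimination in chain complexes of dimension $(n/\epsilon^2)^{i+2}$, up to logarithmic factors. For fixed $\epsilon$, this is essentially the size of the $(i+1)$-skeleton of $\Rips(X)$. We may also take $\epsilon=n^{-c}$ for any constant $c$, an error far below the mass of one point. The running time is then still polynomial, and with high probability the outputs themselves satisfy
\[d_I(\widehat M(X),\widehat M(Y))\le \GPr(\mu_X,\mu_Y)+|X|^{-c}+|Y|^{-c}.\]

Our third theorem explains why no bifiltration with these properties has been found. We state it in unnormalized form, with $k\in\{1,2,\dots\}$ counting points.

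\begin{definition}\label{Def:Extension}
A \emph{robust extension of the Rips filtration} assigns a bifiltration $F(X)$ to each non-empty finite metric space $X$, functorially for inclusions of subspaces, so that the following hold for some integer $L\geq 1$.
\begin{enumerate}
\item[(F1)] For each $X$ and $r$, the diagrams $Y\mapsto F(Y)_{1,r}$ and $Y\mapsto\Rips(Y)_r$, indexed by the non-empty subsets of $X$, are weakly equivalent.
\item[(F2)] If $X$ has $k$ points and diameter less than $2r$, then $F(X)_{k,r}\ne\emptyset$.
\item[(F3)] If $Y\subset X$ and $|X\setminus Y|=m$, then in the kernel and the cokernel of $H_*F(Y)\to H_*F(X)$, all structure maps from $(k+Lm,r)$ to $(k,r+Lm)$ vanish.
\end{enumerate}
\end{definition}

Condition (F3) is Lipschitz stability under the addition of outliers, required of the map induced by inclusion; compare \cite{BauerLesnick}. Unnormalized subdivision-Rips is an example with $L=1$, as one sees from the map $S\mapsto S\cap Y$ on simplices.

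\begin{theorem}\label{Thm:Lower}
Let $F$ be a robust extension of the Rips filtration. For infinitely many $n$, there are an $n$-point metric space $X$ and an index $(k,r)$ such that $F(X)_{k,r}$ has at least
\[n^{(\frac14-o(1))\log n/\log\log n}\]
path components. In particular, $F$ has no simplicial model with polynomially many vertices.
\end{theorem}

\begin{remark}
We do not know whether $M_i(X)$ is finitely presented, or whether the randomness in Theorem~\ref{Thm:Algorithm} can be removed. We make no claim about the speed of the algorithm in practice.
\end{remark}

\subsection{The Idea of the Construction}
Give each data point a random subspace of a vector space $V$, so that the subspaces of a set of points span $V$ exactly when the set has mass at least $k$. Fix a vector $e\in V$. This is a linear secret sharing scheme \cite{Shamir,KW}. We use tensor products of these subspaces as coefficients of simplices, and keep the homology classes that carry $e$. A few outliers then cannot join two clusters, because their subspaces do not span $e$ (Example~\ref{Ex:Bridge}). Deleting points of mass $\delta$ only costs $\delta$ in the threshold.

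The main difficulty is that $\GPr$ compares data sets of different cardinalities, so the result must be nearly independent of both the random subspaces and $\dim V$. We show that each tensor factor enters only through one subspace of an auxiliary arrangement, and that this subspace lies between two nearby Harder--Narasimhan subspaces. The arrangement is built from the other tensor factors and can be much larger than $V$. It is therefore essential that our bound on $\dim V$ depends only logarithmically on its dimension (Proposition~\ref{Prop:Rank}).

\subsection{Other Related Work}
Under dimension bounds, robust bifiltrations can be computed or approximated efficiently. See \cite{CKLO,BDK} for Euclidean spaces of fixed dimension and \cite{LM2,Alonso,KM} for doubling spaces. For general metric spaces, degree-Rips is Lipschitz for the Gromov--Hausdorff--Prohorov distance \cite{RS}, but that distance is sensitive to outliers. The lower bounds of \cite{LM} and \cite{McCabe} concern approximations of a given filtration. Theorem~\ref{Thm:Lower} concerns all robust extensions, and already their $0$-skeleta. Roos Hoefgeest and Slot \cite{RHS} show that it is NP-hard to test whether a given bar survives all deletions of $k$ vertices. Our construction does not solve that problem.

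Several of our tools are borrowed. Generic linear forms are applied to chain complexes in Kalai's algebraic shifting \cite{Kalai}. Proposition~\ref{Prop:Rank} is a quantitative form, for star quivers, of an asymptotic theorem of Crawley-Boevey \cite{CB}. Its proof compares generic ranks of neighboring sizes, as is done for matrix spaces in \cite{DM,BJP}. An analytic counterpart of the logarithmic dependence, for complex Gaussian matrices, appears in \cite{HT}. Graphs with many large cliques having small pairwise intersections were constructed by Gowers and Janzer \cite{GJ}. The graphs in Section~\ref{Sec:Lower} are of this kind and are modeled on Blom's key distribution scheme \cite{Blom}.

\subsection{Outline}
Section~\ref{Sec:Background} fixes conventions. Section~\ref{Sec:Main} constructs $M_i(X)$ and proves Theorems~\ref{Thm:Main} and~\ref{Thm:Algorithm}, together with a law of large numbers. These proofs rely on an exchange theorem, which is proved in Section~\ref{Sec:Exchange}. Section~\ref{Sec:Lower} proves Theorem~\ref{Thm:Lower} and can be read independently.

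\section{Background}\label{Sec:Background}

\subsection{Bifiltrations from Data}
We follow the conventions of \cite{BL}. Bifiltrations and bipersistence modules are functors on $(0,\infty)^{\mathrm{op}}\times(0,\infty)$, so structure maps decrease $k$ and increase $r$. Balls $B(x,r)$ are open, and $\langle S\rangle$ denotes the full simplex on a set $S$.

\begin{definition}
Let $X$ be a data set. The simplices of $\Rips(X)_r$ are the non-empty subsets of diameter less than $2r$. For such a simplex $S$, put
\[S^*=\bigcap_{x\in S}B(x,2r)\ \supset S.\]
\begin{enumerate}[(i)]
\item $\SR(X)_{k,r}$ is the order complex of the poset $\{S\in\Rips(X)_r\mid \mu_X(S)\ge k\}$.
\item $\DR(X)_{k,r}=\{S\in\Rips(X)_r\mid \mu_X(B(x,2r))\ge k\text{ for all }x\in S\}$.
\item The \emph{codegree complex} is $\CR(X)_{k,r}=\{S\in\Rips(X)_r\mid\mu_X(S^*)\ge k\}$.
\end{enumerate}
\end{definition}

We have $\CR(X)\subset\DR(X)$, and $\SR(X)$ is contained in the barycentric subdivision $\Bary\CR(X)$. This gives the natural maps $H_i\SR(X)\to H_i\CR(X)\to H_i\DR(X)$. If $|X|=n$, the three complexes depend on $k$ only through $\lceil kn\rceil$. They are empty for $k>1$. For $k\le1/n$ they equal $\Rips(X)_r$ or its subdivision. For $k\le 1$ there are at most $n^3$ distinct complexes $\CR(X)_{k,r}$.

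\subsection{The Gromov--Prohorov Distance}
The Prohorov distance between probability measures $\mu,\mu'$ on a metric space is the infimum of those $\delta$ for which $\mu(A)\le\mu'(A^\delta)+\delta$ and $\mu'(A)\le\mu(A^\delta)+\delta$ for all closed $A$. Here $A^\delta$ is the open $\delta$-neighborhood of $A$. Taking the infimum over distance-preserving maps into a common metric space gives $\GPr$ \cite{GPW}. We use it through the following standard consequence of Hall's theorem.

\begin{lemma}\label{Lem:Matching}
Let $\GPr(\mu_X,\mu_Y)<\delta$, and let $\Omega$ be a set with $n=|X||Y|$ elements. There are maps $a\colon\Omega\to X$ and $b\colon\Omega\to Y$, each with fibers of constant size, and a set $Z\subset\Omega$ with $|Z|\ge(1-\delta)n$, such that
\[|\dist(a(s),a(t))-\dist(b(s),b(t))|<2\delta\qquad\text{for all }s,t\in Z.\]
\end{lemma}

\begin{proof}
Map $X$ and $Y$ to a common space in which the Prohorov distance is less than $\delta$. Choose any $a,b$ with fibers of constant size. Form a bipartite graph on two copies of $\Omega$ by joining $s$ to $t$ when $\dist(a(s),b(t))<\delta$. Each set $A$ in the first copy has at least $n(\mu_X(a(A))-\delta)\ge|A|-\delta n$ neighbors. By the deficiency form of Hall's theorem, some matching has at least $(1-\delta)n$ edges. Precompose $b$ with a permutation so that these edges are the pairs $(s,s)$ with $s\in Z$, and apply the triangle inequality.
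\end{proof}

\subsection{Interleavings}
An \emph{interleaving} between modules $M$ and $M'$, with respect to two shifts of the index, is a pair of natural maps from each module to the shift of the other whose two composites are structure maps. A map is required only where its target index has $k>0$. An \emph{$\epsilon$-interleaving} uses the shift $(k,r)\mapsto(k-\epsilon,r+\epsilon)$ in both directions. An \emph{$\epsilon$-interleaving in density} uses $(k,r)\mapsto(k-\epsilon,r)$. The corresponding infima of $\epsilon$ are $d_I$ and $\dden$. Interleavings compose, and their shifts add. We use the same language for modules with more parameters.

The next lemma is the usual proof that interleaving distances are complete; see \cite{BV,Cruz,BGS}.

\begin{lemma}\label{Lem:Complete}
For $t\ge t_0$, let $f_t\colon M^{t+1}_{k,r}\to M^t_{k-\epsilon_t,r}$ and $g_t\colon M^t_{k,r}\to M^{t+1}_{k-\epsilon_t,r}$ form an $\epsilon_t$-interleaving in density, and suppose that $s_t=\sum_{u\ge t}\epsilon_u$ is finite. Then the limit along the maps $f_t$,
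\[M_{k,r}=\varprojlim_t M^t_{k-s_t,r},\]
is $s_t$-interleaved in density with $M^t$. The analogous statement holds for $\epsilon_t$-interleavings.
\end{lemma}

\begin{proof}
One map is the projection. The other, $M^t_{k,r}\to M_{k-s_t,r}$, has as its $u$-th component $g_{u-1}\cdots g_t$ followed by the structure map that shifts by $2s_u$. These components are compatible because $f_ug_u$ is the shift by $2\epsilon_u$. The composite on $M^t$ is the component $u=t$, which is the shift by $2s_t$. The composite on $M$ is also the shift by $2s_t$, because $g_{u-1}\cdots g_tf_t\cdots f_{u-1}$ is the shift by $2(s_t-s_u)$. For $\epsilon_t$-interleavings, shift $r$ as well.
\end{proof}

\subsection{Acyclic Carriers}
An \emph{augmented complex} is a chain complex of vector spaces in degrees $\ge-1$. It is \emph{$q$-acyclic} if its homology vanishes in degrees $\le q$. We write $\tC$ for the augmented version of a complex $C$.

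Let $A,A'$ be augmented complexes, and fix a basis of $A$ in degrees $\ge0$. A \emph{carrier} assigns to each basis element $b$ a subcomplex $\Gamma(b)\subset A'$ containing $A'_{-1}$, with $\Gamma(b')\subset\Gamma(b)$ whenever $b'$ occurs in $\partial b$. A chain map is \emph{carried} if it sends each $b$ into $\Gamma(b)$. The usual induction on degree \cite[\S13]{Munkres} gives the following.

\begin{lemma}\label{Lem:Carrier}
Suppose that every $\Gamma(b)$ is $q$-acyclic. A carried chain map defined in degrees $\le p$, where $-1\le p\le q$, extends to one defined in degrees $\le q+1$. Two such maps that agree in degree $-1$ induce the same map on $H_q$ of the unaugmented complexes.
\end{lemma}

To verify acyclicity we use the following consequence of the Mayer--Vietoris sequence. If finitely many subcomplexes are spanned by subsets of one basis, and every intersection of one or more of them is $q$-acyclic, then so is their sum.

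\section{Main Results}\label{Sec:Main}
From now on $d=i+2$. We call the elements of $[d]=\{1,\dots,d\}$ \emph{colors}.

\subsection{Homology with Coefficients in Span Programs}
Let $\Omega$ be a finite set. A \emph{representation} $R$ on $\Omega$ consists of finite-dimensional vector spaces $V$ and $V_x$ and linear maps $g_x\colon V_x\to V$, for $x\in\Omega$. A \emph{(span) program} $P$ is a representation together with a non-zero vector $e\in V$ \cite{KW}. Morphisms are families of linear maps commuting with the $g_x$ and, for programs, preserving $e$. We write $\F e\subset P$ for the subrepresentation with $V=\F e$ and all $V_x=0$, and $P/e$ for the quotient.

Let $K$ be a simplicial complex with vertices in $\Omega$. A \emph{colored simplex} of $K$ is a map $\sigma\colon I\to\Omega$, not necessarily injective, with $\emptyset\ne I\subset[d]$ and $\sigma(I)\in K$. Given representations $\mathbf R=(R^1,\dots,R^d)$, put
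\[C_p(K;\mathbf R)=\bigoplus_{\substack{\sigma\colon I\to\Omega\text{ colored}\\ |I|=p+1}}\ \bigotimes_{j\in I}V^j_{\sigma(j)}\otimes\bigotimes_{j\notin I}V^j .\]
If $I=\{j_0<\dots<j_p\}$, the boundary is the alternating sum over $h$ of the maps that delete $j_h$ from $I$ and apply $g^{j_h}_{\sigma(j_h)}$ to the factor of color $j_h$. Allowing $I=\emptyset$ gives the augmented complex $\tC(K;\mathbf R)$, which has $\bV=V^1\otimes\dots\otimes V^d$ in degree $-1$. Both complexes are functorial for inclusions in $K$ and are exact functors of each $R^j$. We write $H_i(K;\mathbf R)$ for the homology of $C(K;\mathbf R)$, and $\mathbf R[j\leftarrow R']$ for the tuple with $R^j$ replaced by $R'$.

\begin{definition}
For a tuple of programs $\bP=(P^1,\dots,P^d)$, let
\[M(K;\bP)=\bigcap_{j=1}^d\im\Big(H_i(K;\bP[j\leftarrow\F e^j])\to H_i(K;\bP)\Big).\]
\end{definition}

Thus a class lies in $M(K;\bP)$ if, for every color $j$, it has a representative that avoids the color $j$ and has coefficient $e^j$ in that factor. By exactness, the $j$-th image above is also the kernel of
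\begin{equation}\label{Eq:Kernel}
H_i(K;\bP)\to H_i(K;\bP[j\leftarrow P^j/e^j]).
\end{equation}
We write $\be=e^1\otimes\dots\otimes e^d$.

\begin{example}\label{Ex:Bridge}
Let $i=0$, and let $K$ be a path with vertices $a,o,b$. Think of $a$ and $b$ as clusters and of $o$ as an outlier between them. Suppose that $g^j_a$ and $g^j_b$ are surjective, and put $O^j=\im g^j_o$. The Mayer--Vietoris sequence gives
\[H_0(K;\bP)=(\bV\oplus\bV)\big/\{(w,-w)\mid w\in O^1\otimes V^2+V^1\otimes O^2\}.\]
The clusters give classes $(\be,0)$ and $(0,\be)$ in $M(K;\bP)$. These are distinct unless $e^j\in O^j$ for some $j$.
\end{example}

We next isolate the way in which $M(K;\bP)$ depends on one of the programs. An \emph{arrangement} is a finite-dimensional vector space $U$ with subspaces $U_x$, for $x\in\Omega$. For a program $P$, put
\[\tau_P(U)=\Big\{u\in U\ \Big|\ e\otimes u\in\sum_x\im(g_x)\otimes U_x\Big\}.\]
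A linear map $U\to U'$ taking each $U_x$ into $U'_x$ takes $\tau_P(U)$ into $\tau_P(U')$. In particular, $\tau_P$ commutes with direct sums.

\begin{lemma}\label{Lem:OneColor}
Fix a color $j$. There is a map of arrangements $U\to U'$, depending functorially on $K$ and on the programs $P^l$ with $l\ne j$, and not depending on $P^j$, such that
\[M(K;\bP)\cong\ker\big(U/\tau_{P^j}(U)\to U'/\tau_{P^j}(U')\big),\]
naturally in $K$ and $\bP$. Moreover,
\[\dim(U\oplus U')\le d\prod_{l\ne j}\Big(\dim V^l+\sum_x\dim V^l_x\Big).\]
\end{lemma}

\begin{proof}
Reordering the colors only changes the summands of $C(K;\bP)$ by signs, so assume $j=1$. Let $B$ be the complex formed in the same way from the colors $2,\dots,d$. Let $B^x\subset\widetilde B$ be the subcomplex spanned by the summands of those $\sigma\colon I\to\Omega$, with $I$ possibly empty, for which $\sigma(I)\cup\{x\}\in K$. Sorting colored simplices by their vertex of color $1$ exhibits $C(K;\bP)$ as the mapping cone of
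\[\bigoplus_xV^1_x\otimes B^x\longrightarrow V^1\otimes B.\]
Put $U=H_i(B)$ and $U_x=\im(H_i(B^x)\to H_i(B))$. By the long exact sequence of the cone, the kernel of $V^1\otimes U\to H_i(K;\bP)$ is $\sum_x\im(g^1_x)\otimes U_x$. Since $H_i(K;\bP[1\leftarrow\F e^1])=e^1\otimes U$, the first image in the definition of $M(K;\bP)$ is $U/\tau_{P^1}(U)$.

For $l\ne1$, repeat this with $P^l/e^l$ in place of $P^l$ to obtain an arrangement $U^l$ and a map $U\to U^l$. By \eqref{Eq:Kernel}, the class of $e^1\otimes u$ lies in the $l$-th image if and only if $u$ maps into $\tau_{P^1}(U^l)$. Now take $U'=\bigoplus_{l\ne1}U^l$. Each of $U,U^2,\dots,U^d$ has dimension at most $\dim B$, which gives the bound.
\end{proof}

\begin{definition}
We call $\mathcal U=U\oplus U'$ the \emph{test arrangement} in color $j$. If $Q$ is a program with $\tau_{P^j}(\mathcal U)\subset\tau_Q(\mathcal U)$, the identity of $U$ induces a map
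\[M(K;\bP)\to M(K;\bP[j\leftarrow Q]),\]
which we call a \emph{transfer}.
\end{definition}

Three properties of transfers follow directly from Lemma~\ref{Lem:OneColor}.
\begin{enumerate}
\item[(T1)] A composite of transfers in one color is a transfer.
\item[(T2)] The map induced by a morphism $P^j\to Q$ is the transfer.
\item[(T3)] Transfers in color $j$ commute with the maps induced by inclusions of complexes and by morphisms in the other colors, whenever they are defined at both ends.
\end{enumerate}

\subsection{The Module of a Data Set}
Let $\nu$ be a measure on $\Omega$ with total mass at most $1$ and values in $\frac1n\mathbb Z$, and let $N$ be a positive multiple of $n$. If $\F=\mathbb Q$, put $\E=\mathbb Q$ and $\Sigma=\{1,\dots,N^{2d+7}\}$. If $\F$ is finite, let $\Sigma=\E$ be its smallest extension with at least $N^{2d+7}$ elements.

\begin{definition}
Choose a matrix $G$ with $N$ rows and with $\nu(x)N$ columns for each $x\in\Omega$, whose entries are independent and uniform in $\Sigma$. For $k\in(0,1]$, let $P_k$ be the program over $\F$ with
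\[V=\E^{\lceil kN\rceil},\qquad V_x=\E^{\nu(x)N},\qquad e=(1,0,\dots,0),\]
where $g_x$ is given by the first $\lceil kN\rceil$ rows of the columns of $x$. Dropping rows gives morphisms $P_k\to P_{k'}$ for $k\ge k'$. We call $(P_k)_k$ a \emph{random family} for $(\nu,N)$. A \emph{random system} $\bP$ consists of $d$ independent random families, and $\bP_k=(P^1_k,\dots,P^d_k)$.
\end{definition}

Put
\[\eta_N=16\sqrt{dn\log N/N},\qquad \|\nu-\nu'\|_+=\sum_x\max\{\nu(x)-\nu'(x),0\}.\]
For $N\ge256$, the number $\eta_N$ is decreasing in $N$, and $\eta_{2N}\le\frac34\eta_N$.

\begin{theorem}[Exchange Theorem]\label{Thm:Exchange}
There is $N_0\ge256$, depending only on $d$, with the following property. Let $\nu,\nu'$ be measures as above, with $\|\nu-\nu'\|_+\le a$ and $\|\nu'-\nu\|_+\le b$. Let $N,N'$ be multiples of $n$ with $N_0\le N\le N'\le2N$, and let $\mathcal K$ be a set of at most $N^4$ complexes on $\Omega$. Let $\bP$ and $\bQ$ be independent random systems for $(\nu,N)$ and $(\nu',N')$. Then, with probability at least $1-1/N$, there are maps
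\[M(K;\bP_k)\to M(K;\bQ_{k-a-2\eta_N}),\qquad M(K;\bQ_k)\to M(K;\bP_{k-b-2\eta_N})\]
which are natural in $K\in\mathcal K$ and $k\in(0,1]$ and form an interleaving. Each is a composite of $d$ transfers, one in each color.
\end{theorem}

The proof is given in Section~\ref{Sec:Exchange}.

Now let $X$ be a data set with $n$ points, and let $\bP$ be a random system for $(\mu_X,N)$. Define a bipersistence module by
\[M(X;\bP)_{k,r}=M(\CR(X)_{k,r};\bP_k)\qquad\text{for }k\le1,\]
and by zero for $k>1$. The indices with $k>1$ impose no condition on interleavings between such modules, so we ignore them.

\begin{proposition}\label{Prop:Limit}
There is a module $M_i(X)$ such that, for every multiple $N\ge N_0$ of $n$, a random system $\bP$ for $(\mu_X,N)$ satisfies
\[\dden\big(M(X;\bP),M_i(X)\big)\le10\eta_N\]
with probability at least $1-3/N$. This determines $M_i(X)$ up to $\dden$-distance zero.
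\end{proposition}

\begin{proof}
Let $N_t=2^tn$, and consider only those $t$ with $N_t\ge N_0$. Let $\omega=(\bP^{(t)})_t$ be a sequence of independent random systems for $(\mu_X,N_t)$, and put $M^t=M(X;\bP^{(t)})$. Apply Theorem~\ref{Thm:Exchange} with $\nu=\nu'=\mu_X$ to the complexes $\CR(X)_{k,r}$, and compose its maps with inclusions of complexes. With probability at least $1-1/N_t$, this gives a $2\eta_{N_t}$-interleaving in density between $M^t$ and $M^{t+1}$. Almost surely it does so for all large $t$, and Lemma~\ref{Lem:Complete} yields a module
\begin{equation}\label{Eq:Limit}
M^\omega_{k,r}=\varprojlim_tM^t_{k-s_t,r},\qquad s_t=\sum_{u\ge t}2\eta_{N_u}\le8\eta_{N_t}.
\end{equation}
For each $t$, we have $\dden(M^t,M^\omega)\le s_t$ with probability at least $1-2/N_t$.

Given $\bP$ independent of $\omega$, choose $t$ with $N\le N_t<2N$ and apply Theorem~\ref{Thm:Exchange} to $\bP$ and $\bP^{(t)}$. We obtain
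\begin{equation}\label{Eq:Close}
\Pr\big[\dden(M(X;\bP),M^\omega)\le10\eta_N\big]\ge1-3/N.
\end{equation}
Let $\omega'$ be an independent copy of $\omega$. Applying \eqref{Eq:Close} to the terms of $\omega'$ and using the Borel--Cantelli lemma, we find that $\dden(M^{\omega'},M^\omega)=0$ almost surely. (These distances are measurable, being limits of functions of finitely many matrix entries.) By Fubini's theorem, almost every $\omega'$ satisfies $\dden(M^{\omega'},M^\omega)=0$ for almost every $\omega$. For any such $\omega'$, the module $M^{\omega'}$ has the required property by \eqref{Eq:Close}.

Finally, two modules with this property are within distance $20\eta_N$ for arbitrarily large $N$.
\end{proof}

We fix a convenient representative. Call a program on $X$ \emph{$k$-spanning} if $\sum_{x\in S}\im g_x=V$ whenever $\mu_X(S)\ge k$. Consider a random family for $(\mu_X,N)$ and a set $S\subset X$. The first $\mu_X(S)N$ rows of the columns of $S$ form a square matrix, which is singular with probability at most $N/|\Sigma|$ by the Schwartz--Zippel lemma. If none of these matrices is singular, then $P_k$ is $k$-spanning for every $k$. By the Borel--Cantelli lemma, this holds almost surely for all families of $\bP^{(t)}$ once $t$ is large. We take $M_i(X)$ to be the limit \eqref{Eq:Limit} for one sequence that has both this property and the property in Proposition~\ref{Prop:Limit}.

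\subsection{Computation}

\begin{proof}[Proof of Theorem~\ref{Thm:Algorithm}]
Let $N$ be the least multiple of $n$ with $N\ge N_0$ and $10\eta_N<\epsilon$. Then $N=O(n\epsilon^{-2}\log(n/\epsilon))$ and $3/N<\epsilon$. Draw a random system $\bP$ for $(\mu_X,N)$ and return $\widehat M(X)=M(X;\bP)$. The error bound is Proposition~\ref{Prop:Limit}.

The space $\widehat M(X)_{k,r}$ depends only on $\lceil kN\rceil$ and on which distances are less than $2r$. So $\widehat M(X)$ is determined by a grid with at most $Nn^2$ points. At each grid point, the complex $C(\CR(X)_{k,r};\bP_k)$ has dimension at most $(2N[\E:\F])^d$, and $[\E:\F]=O(\log N)$. We compute its $i$-th homology and the $d$ images, intersect the images, and compute the maps to the adjacent grid points. For each grid point this takes a bounded number of successive Gaussian eliminations. Over $\mathbb Q$ the initial entries have $O(\log N)$ bits, so the bit complexity is polynomial. If $\F$ is finite, then $\E$ has polynomially many elements and can be constructed by exhaustive search.
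\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}\,(i)]
Let $\delta>\GPr(\mu_X,\mu_Y)$, and take $\Omega$, $n$, $a$, $b$ and $Z$ from Lemma~\ref{Lem:Matching}. Let $X'$ and $Y'$ be the data sets obtained by pulling back the two pseudometrics to $\Omega$. Let $\nu$ be the uniform probability measure on $\Omega$, and put $\nu'(A)=\nu(A\cap Z)$. For a large multiple $N$ of $n$, let $\bP$ and $\bQ$ be independent random systems for $(\nu,N)$ and $(\nu',N)$.

A subset of $\Omega$ is a simplex of $\CR(X')_{k,r}$ exactly when its image under $a$ is a simplex of $\CR(X)_{k,r}$. Grouping the columns of $\bP$ by the fibers of $a$ gives a random system for $(\mu_X,N)$. Since tensor products distribute over direct sums, this grouping leaves the chain complexes unchanged. Hence, by Proposition~\ref{Prop:Limit},
\[d_I(M(X';\bP),M_i(X))\le10\eta_N\quad\text{and}\quad d_I(M(Y';\bP),M_i(Y))\le10\eta_N\]
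with probability at least $1-6/N$.

To compare $M(X';\bP)$ with $M(Y';\bP)$, we separate the two roles of the density parameter. For $W\in\{X',Y'\}$, define 3-parameter modules
\[A^W_{l,k,r}=M(\CR(W)_{l,r};\bP_k),\qquad B^W_{l,k,r}=M(\CR(W)_{l,r};\bQ_k).\]
We have $\|\nu-\nu'\|_+\le\delta$ and $\|\nu'-\nu\|_+=0$. So, with probability at least $1-1/N$, Theorem~\ref{Thm:Exchange} interleaves $A^W$ and $B^W$ for both $W$. The map $A^W\to B^W$ lowers $k$ by $\delta+2\eta_N$, the map $B^W\to A^W$ lowers $k$ by $2\eta_N$, and neither changes $l$ or $r$.

The programs of $\bQ$ have $V_x=0$ for $x\notin Z$. Hence $C(K;\bQ_k)$ depends only on the induced subcomplex $K|_Z$. If $S\subset Z$ is a simplex of $\CR(X')_{l,r}$, then every point of $S^*\cap Z$ is at distance less than $2(r+\delta)$ in $Y'$ from every point of $S$. Since $\nu(S^*\cap Z)\ge l-\delta$, we get
\[\CR(X')_{l,r}|_Z\subset\CR(Y')_{l-\delta,r+\delta}|_Z,\]
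and likewise with $X'$ and $Y'$ exchanged. These inclusions interleave $B^{X'}$ and $B^{Y'}$ without changing $k$.

Composing the three interleavings, we see that $A^{X'}$ and $A^{Y'}$ are interleaved with the shift
\[(l,k,r)\mapsto(l-\delta,\ k-\delta-4\eta_N,\ r+\delta)\]
in both directions. Enlarge the shifts in $l$ and $r$ and restrict to $l=k$. This gives a $(\delta+4\eta_N)$-interleaving of $M(X';\bP)$ and $M(Y';\bP)$.

All of these events occur together with positive probability. Therefore $d_I(M_i(X),M_i(Y))\le\delta+24\eta_N$, and we let $N\to\infty$.
\end{proof}

\subsection{Comparison with the Subdivision and Degree Bifiltrations}
We drop $X$ from the notation. For $S\in\CR_{k,r}$, the set $S^*$ has diameter less than $4r$ and mass at least $k$. So the order-reversing map $S\mapsto S^*$ is a simplicial map $\Bary\CR_{k,r}\to\SR_{k,2r}$. It induces
\[\gamma\colon H_i\CR_{k,r}\to H_i\SR_{k,2r}.\]
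The set $S^*$ grows with $r$, and pointwise comparable maps of posets are homotopic, so $\gamma$ is natural in $(k,r)$.

\begin{proposition}\label{Prop:Sandwich}
For each tuple $\bP$ of $k$-spanning programs there are maps
\[H_i\SR_{k,r}\xrightarrow{\ \alpha\ }M(\CR_{k,r};\bP)\xrightarrow{\ \beta\ }H_i\CR_{k,r}\]
with the following properties.
\begin{enumerate}[(i)]
\item They commute with structure maps, morphisms of programs, and transfers, whenever they are defined at both ends.
\item $\beta\alpha$ is the natural map.
\item $\gamma\beta\alpha$ and $\alpha\gamma\beta$ are the structure maps from scale $r$ to scale $2r$.
\item If $k\le1/|X|$, then $\alpha$ and $\beta$ are isomorphisms.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $K=\CR_{k,r}$ and $K'=\CR_{k,2r}$. Call $S\subset X$ \emph{heavy} if $\mu_X(S)\ge k$.

\emph{The map $\beta$.} Define a chain map $\pi\colon\tC(K;\bP)\to\bV\otimes\tC(K)$ as follows. On the summand of $\sigma$, apply $g^j_{\sigma(j)}$ in each color $j\in I$ and tensor with the oriented simplex $[\sigma(j_0),\dots,\sigma(j_p)]$, which is zero if a vertex is repeated. If $a\in M(K;\bP)$, then for every $j$ the tensor $\pi_*(a)$ has its $j$-th factor in $\F e^j$. Hence $\pi_*(a)=\be\otimes\beta(a)$ for a unique $\beta(a)$.

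\emph{The map $\alpha$.} Up to a shift of degree, $\tC(\langle S\rangle;\bP)$ is the tensor product of the $d$ two-term complexes $\bigoplus_{x\in S}V^j_x\to V^j$. If $S$ is heavy, these maps are surjective. By the K\"unneth formula, the homology is then concentrated in degree $d-1=i+1$. Thus
\begin{equation}\label{Eq:Acyclic}
\tC(\langle S\rangle;\bP)\text{ is $i$-acyclic for every heavy $S$.}
\end{equation}
To a flag in $\SR_{k,r}$ with largest element $S$, assign the carrier $\tC(\langle S\rangle;\bP)$. Lemma~\ref{Lem:Carrier} gives a carried chain map $\varphi\colon\tC(\SR_{k,r})\to\tC(K;\bP)$ in degrees $\le i+1$ which sends $1$ to $\be$ in degree $-1$. The induced map $\alpha$ on $H_i$ does not depend on the choice of $\varphi$.

For a color $j$, the same computation shows that $\tC(\langle S\rangle;\bP[j\leftarrow\F e^j])$ is $(i-1)$-acyclic. We may therefore build $\varphi$ inside this smaller carrier in degrees $\le i$, and then extend it to degree $i+1$ in the larger one. So $\alpha$ lands in the $j$-th image for every $j$, that is, in $M(K;\bP)$.

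\emph{Proof of} (i). For structure maps and morphisms, this follows from the naturality of $\pi$ and the uniqueness in Lemma~\ref{Lem:Carrier}. Consider a transfer in color $j$, with the notation of Lemma~\ref{Lem:OneColor}. We have just represented $\alpha(z)$ as $e^j\otimes u$, where $u\in U$ was constructed without reference to $P^j$. Likewise, the value of $\beta$ on the class of $e^j\otimes u$ depends only on $u$. So both maps commute with the transfer.

\emph{Proof of} (ii). The natural map is induced by a chain map $\rho$ sending each flag with largest element $S$ into $\tC(\langle S\rangle)$. The maps $\pi\varphi$ and $\be\otimes\rho$ agree in degree $-1$, and both are carried by the acyclic complexes $\bV\otimes\tC(\langle S\rangle)$.

\emph{Proof of} (iii). For $S\in K$, let
\[\Lambda(S)=\bigcup_{x\in S}\langle B(x,2r)\rangle\subset K'.\]
An intersection of simplices in this union has the form $\langle T^*\rangle$ with $\emptyset\ne T\subset S$, and $T^*\supset S^*$ is heavy. By \eqref{Eq:Acyclic} and Mayer--Vietoris, $\tC(\Lambda(S);\bP)$ is $i$-acyclic. The order complex of the heavy simplices of $\Lambda(S)$ is acyclic for the same reason, since the poset of heavy subsets of $T^*$ has a maximum.

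By (ii), $\gamma\beta\alpha$ is induced by the map $S\mapsto S^*$ on $\SR_{k,r}$. Both this map and the inclusion send a flag with largest element $S$ into the order complex just described. Hence they agree on homology.

For the other composite, let $\psi_0\colon\tC(K)\to\tC(K';\bP)$ be barycentric subdivision, followed by $S\mapsto S^*$, followed by $\varphi$ at scale $2r$. It induces $\alpha\gamma$, it sends $1$ to $\be$, and it is carried by $S\mapsto\tC(\Lambda(S);\bP)$. Extend $\be$ to a basis of $\bV$ and apply Lemma~\ref{Lem:Carrier} to each of the other basis vectors. We obtain a chain map
\[\psi\colon\bV\otimes\tC(K)\to\tC(K';\bP)\]
in degrees $\le i+1$ with the same carrier, which is the identity in degree $-1$ and satisfies $\psi(\be\otimes c)=\psi_0(c)$. Now $\psi\pi$ and the inclusion $\tC(K;\bP)\subset\tC(K';\bP)$ agree in degree $-1$, and both send the summand of $\sigma$ into $\tC(\Lambda(\sigma(I));\bP)$. So the structure map sends $a\in M(K;\bP)$ to $\psi_*(\be\otimes\beta(a))=\alpha\gamma\beta(a)$.

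\emph{Proof of} (iv). Here every simplex is heavy and $\SR_{k,r}=\Bary K$, so $\beta\alpha$ is an isomorphism. Repeat the last paragraph with $K$, $S$ and $\langle S\rangle$ in place of $K'$, $S^*$ and $\Lambda(S)$, and with $\varphi$ at scale $r$. It shows that the identity of $M(K;\bP)$ factors through $\beta$, so $\beta$ is also injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}\,(ii) and (iii)]
For large $t$, Proposition~\ref{Prop:Sandwich} applies to the term $M^t_{k-s_t,r}$ of \eqref{Eq:Limit}. Also $\lceil(k-s_t)n\rceil=\lceil kn\rceil$ for large $t$, so $\SR_{k-s_t,r}=\SR_{k,r}$ and $\CR_{k-s_t,r}=\CR_{k,r}$. The transition maps of the limit are composites of transfers between $k$-spanning programs, so they commute with $\alpha$ and $\beta$. Hence we obtain natural maps
\[H_i\SR(X)\xrightarrow{\ \alpha\ }M_i(X)\xrightarrow{\ \beta\ }H_i\CR(X)\]
which satisfy parts (ii)--(iv) of the proposition. Composing $\beta$ with $H_i\CR(X)\to H_i\DR(X)$ proves Theorem~\ref{Thm:Main}\,(ii). The map $\gamma\beta$ proves Theorem~\ref{Thm:Main}\,(iii).
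\end{proof}

\begin{remark}
The factor $2$ is optimal for any invariant satisfying Theorem~\ref{Thm:Algorithm}, by the kind of example used in \cite{LM}. Group $n$ points into pairs, with distance $2$ within a pair and $1$ otherwise. For $\frac12-\frac1n<k\le\frac12$ and $\frac12<r\le1$, the complex $\SR_{k,r}$ is a fixed set of $2^{n/2}$ points. With a factor less than $2$, every approximation with $\epsilon<\frac1{4n}$ would have dimension at least $2^{n/2}$ at some index.
\end{remark}

\subsection{A Law of Large Numbers with Outliers}

\begin{corollary}
The assignment $M_i$ extends to complete separable metric probability spaces $\mathcal X$, and remains 1-Lipschitz for $\GPr$. Let $X_m$ consist of the first $m$ terms of an i.i.d.\ sequence drawn from $\mathcal X$. Let $Y_m$ be any data set obtained from $X_m$ by replacing at most $\delta m$ points, where $\delta<1$. Then, almost surely,
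\[\limsup_{m\to\infty}d_I(M_i(Y_m),M_i(\mathcal X))\le\delta.\]
\end{corollary}

\begin{proof}
Empirical measures converge almost surely in the Prohorov distance \cite[\S\S11.3--11.4]{Dudley}. In particular, $\mathcal X$ is a $\GPr$-limit of data sets. By Theorem~\ref{Thm:Main}\,(i) their modules form a Cauchy sequence. It has a limit $M_i(\mathcal X)$, by Lemma~\ref{Lem:Complete} applied to a subsequence, and the Lipschitz bound passes to limits. Gluing $X_m$ and $Y_m$ along their common points shows that $\GPr(\mu_{X_m},\mu_{Y_m})\le\delta$, which gives the last claim.
\end{proof}

\section{The Exchange Theorem}\label{Sec:Exchange}
We show that, for a random family, $\tau_{P_k}(U)$ lies between two subspaces of $U$ that are defined in terms of the measure alone.

\subsection{Harder--Narasimhan Subspaces}
The material of this subsection is the standard Harder--Narasimhan formalism for vector spaces with several filtrations; compare \cite{FW}. For an arrangement $U$, a measure $\nu$ of total mass at most $1$, a real number $k$, and a subspace $W\subset U$, put
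\[\theta(W)=\sum_x\nu(x)\dim(W\cap U_x)-k\dim W.\]
This function is supermodular:
\[\theta(W+W')+\theta(W\cap W')\ge\theta(W)+\theta(W').\]
So the sum of two maximizers is a maximizer. Let $T^\nu_k(U)$ be the largest maximizer. It equals $U$ for $k\le0$ and $0$ for $k>1$. Call $U$ \emph{$k$-thick} if $T^\nu_k(U)=U$, and \emph{$k$-thin} if $T^\nu_k(U)=0$. Subspaces and quotients of $U$ are arrangements, through the intersections with and the images of the $U_x$.

\begin{lemma}\label{Lem:HN}\mbox{}
\begin{enumerate}[(i)]
\item $T^\nu_k(U)$ is $k$-thick, and $U/T^\nu_k(U)$ is $k$-thin.
\item If $k'\le k-\|\nu-\nu'\|_+$, then $T^\nu_k(U)\subset T^{\nu'}_{k'}(U)$.
\item $T^\nu_k$ commutes with extension of scalars to the algebraic closure $\bar\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=T^\nu_k(U)$.

(i) The first claim is clear. For $W\supsetneq T$, the intersection of $W/T$ with the image of $U_x$ has dimension $\dim(W\cap U_x)-\dim(T\cap U_x)$. So $\theta(W/T)=\theta(W)-\theta(T)<0$.

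(ii) Let $\theta'$ and $T'$ correspond to $(\nu',k')$. Put $h=\dim T-\dim(T\cap T')$ and $h_x=\dim(T\cap U_x)-\dim(T\cap T'\cap U_x)$, so that $0\le h_x\le h$. Then
\begin{align*}
\theta'(T+T')-\theta'(T')&\ge\theta'(T)-\theta'(T\cap T')=\sum_x\nu'(x)h_x-k'h\\
&\ge\sum_x\nu(x)h_x-kh=\theta(T)-\theta(T\cap T')\ge0.
\end{align*}
Thus $T+T'$ maximizes $\theta'$, and $T\subset T'$.

(iii) The largest maximizer over $\bar\F$ is Galois invariant. Since $\F$ is perfect, it is defined over $\F$. It is then also the largest maximizer over $\F$.
\end{proof}

\subsection{Generic Ranks}
In this subsection we work over $\bar\F$, and we discard the points $x$ with $\nu(x)=0$. Let $G$ be a matrix with $m$ rows and with columns $G_{x,s}$, for $x\in\Omega$ and $1\le s\le c_x$. It defines a linear map
\[A_G\colon\bigoplus_xU_x^{c_x}\to\bar\F^m\otimes U,\qquad(u_{x,s})\mapsto\sum_{x,s}G_{x,s}\otimes u_{x,s}.\]
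Let $\kappa(m,c)$ and $\chi(m,c)$ be the dimensions of its kernel and cokernel for generic $G$. Write $1_x$ for the $x$-th unit vector.

\begin{lemma}\label{Lem:Step}
If $m\ge1$, there is a subspace $W\subset U$ such that
\begin{align*}
\dim W&=\kappa(m-1,c)-\kappa(m,c),\\
\dim(W\cap U_x)&\ge\kappa(m,c)-\kappa(m,c-1_x)\qquad\text{whenever }c_x\ge1.
\end{align*}
\end{lemma}

\begin{proof}
Choose $G$ so that the generic rank is attained by $G$ and by every matrix obtained from it by deleting one row or one column. Let $E$ be the kernel of the map defined by the first $m-1$ rows. The last row defines a map $\phi\colon E\to U$ with kernel $E_0=\ker A_G$. Then $W=\im\phi$ has the stated dimension.

Let $\pi\colon E\to U_x$ be the projection to the coordinate $(x,c_x)$. The kernel of $\pi|_{E_0}$ has dimension $\kappa(m,c-1_x)$, so it suffices to show that $\pi(E_0)\subset W$. We use the classical argument for spaces of matrices of bounded rank \cite{Flanders}. Adding $z$ to the last entry of the column $(x,c_x)$ replaces $\phi$ by $\phi+z\pi$. By genericity, this map has rank at most $w=\dim W$ for every $z$.

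Suppose that $v\in E_0$ and $\pi(v)\notin W$. Choose $v_1,\dots,v_w\in E$ that map to a basis of $W$. The vectors
\[(\phi+z\pi)(v_1),\ \dots,\ (\phi+z\pi)(v_w),\ \pi(v)\]
are independent for $z=0$, hence also for some $z\ne0$. Since $(\phi+z\pi)(v)=z\pi(v)$, the rank then exceeds $w$, a contradiction.
\end{proof}

\begin{proposition}\label{Prop:Rank}
Let $\nu$ have values in $\frac1n\mathbb Z$, let $N$ be a multiple of $n$, and put $c_x=\nu(x)N$. Let $k,\xi\in(0,1]$ and $\Delta\geq\max\{1,\dim U\}$, and suppose that
\[\xi^2N>16n\log\big((n+1)N\Delta\big).\]
\begin{enumerate}[(i)]
\item If $U$ is $k$-thin and $m\ge(k+\xi)N$, then $\kappa(m,c)=0$.
\item If $U$ is $k$-thick and $m\le(k-\xi)N$, then $\chi(m,c)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We delete rows and columns at random. Start from $(m,c)$ and run independent Poisson clocks. A row clock of rate $k$ decreases $m$ by one. For each $x$, a clock of rate $\nu(x)$ decreases $c_x$ by one as long as $c_x>0$. At a state with $m\ge1$, the generator of this Markov chain is
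\[\mathcal Lf=k\big(f(m-1,c)-f(m,c)\big)+\sum_{x:\,c_x\ge1}\nu(x)\big(f(m,c-1_x)-f(m,c)\big).\]
At each such state, Lemma~\ref{Lem:Step} gives a subspace $W$ with
\begin{equation}\label{Eq:Drift}
\mathcal L\kappa\ge-\theta(W).
\end{equation}

A Poisson variable of mean $\lambda$ deviates from $\lambda$ by $u$ or more in a given direction with probability at most $\exp(-u^2/(2\lambda+2u))$. We will run the clocks until a time $t\le\frac32N$, and use $u=\xi N/2$ for the row clock and $u=\nu(x)\xi N/2$ for the clock of $x$. Each such deviation has probability at most $\exp(-\xi^2N/(16n))$, because $\nu(x)\ge1/n$. There are at most $n+1$ clocks. So if we prescribe a direction for each clock, the probability that some clock deviates in its direction is less than $1/(N\Delta)$.

(i) Stop the chain when $m=0$. By thinness and \eqref{Eq:Drift}, $\mathcal L\kappa\ge0$, so $\kappa$ is a submartingale. Take $t=(1+\xi/2)N$. Outside an event of probability less than $1/(N\Delta)$, the row clock rings fewer than $kt+\xi N/2\le m$ times, and the clock of each $x$ rings at least $\nu(x)N$ times. In that case no columns remain at time $t$, and $\kappa=0$. Since $\kappa\le N\Delta$ at every state, the initial value of $\kappa$ is less than $1$.

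(ii) Stop the chain when $m=0$ or some $c_x=0$. We have
\[\chi=\kappa+m\dim U-\sum_xc_x\dim U_x.\]
Before stopping, therefore, $\mathcal L\chi=\mathcal L\kappa+\theta(U)\ge\theta(U)-\theta(W)\ge0$ by thickness. Take $t=(1-\xi/2)N$. Outside an event of probability less than $1/(N\Delta)$, the row clock rings at least $kt-\xi N/2\ge m$ times, and the clock of each $x$ rings fewer than $\nu(x)N$ times. In that case the chain has stopped with no rows, and $\chi=0$. Since $\chi\le N\Delta$ at every state, the initial value of $\chi$ is less than $1$.
\end{proof}

\subsection{Proof of the Exchange Theorem}

\begin{lemma}\label{Lem:Threshold}
Let $U$ be a fixed arrangement over $\F$ with $\dim U\le N^d$, where $N\ge256$. With probability at least $1-2N^{-d-5}$, a random family for $(\nu,N)$ satisfies
\[T^\nu_{k+\eta_N}(U)\subset\tau_{P_k}(U)\subset T^\nu_{k-\eta_N}(U)\qquad\text{for all }k\in(0,1].\]
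\end{lemma}

\begin{proof}
Put $\xi=\eta_N/2$ and $\Delta=N^d$. The inequality in Proposition~\ref{Prop:Rank} holds, since $\xi^2N=64dn\log N$, $(n+1)N\Delta\le N^{d+3}$, and $d\ge2$. By Lemma~\ref{Lem:HN}\,(iii), the proposition applies to thick and thin arrangements over $\F$. In each application, some maximal minor of $A_G$ is a non-zero polynomial of degree at most $N\Delta$ in the entries of $G$. By the Schwartz--Zippel lemma, it vanishes for our random matrix with probability at most $N^{d+1}/|\Sigma|\le N^{-d-6}$. We make at most two applications for each $m\in\{1,\dots,N\}$, and we assume that none of these minors vanishes.

Let $P$ be the program with $m$ rows. For any arrangement $U'$, the map $\bigoplus_xV_x\otimes_\F U'_x\to V\otimes_\F U'$ is the map $A_G$ of $\E\otimes_\F U'$ given by the first $m$ rows.

First let $T=T^\nu_{m/N+\xi}(U)$. We claim that $T\subset\tau_P(U)$. This is trivial if $m/N+\xi>1$. Otherwise, Lemma~\ref{Lem:HN}\,(i) and Proposition~\ref{Prop:Rank}\,(ii) show that $A_G$ is surjective for $T$. Hence $T=\tau_P(T)\subset\tau_P(U)$.

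Next let $T'=T^\nu_{(m-1)/N-\xi}(U)$. We claim that $\tau_P(U)\subset T'$. This is trivial if $(m-1)/N\le\xi$. Otherwise, Proposition~\ref{Prop:Rank}\,(i) shows that the rows $2,\dots,m$ define an injective map for $U/T'$. If $e\otimes u=A_G(w)$ with $u\in U/T'$, then these rows send $w$ to zero, so $w=0$ and $u=0$. Thus $\tau_P(U/T')=0$, which proves the claim.

Finally, if $\lceil kN\rceil=m$, then $k+\eta_N\ge m/N+\xi$ and $k-\eta_N\le(m-1)/N-\xi$, because $\xi\ge1/N$. Now apply Lemma~\ref{Lem:HN}\,(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Exchange}]
Write $\eta=\eta_N\ge\eta_{N'}$. Fix a color $j$. Consider all test arrangements $\mathcal U$ in color $j$ obtained by choosing $K\in\mathcal K$ and, for each $l\ne j$, a member of one of the families $P^l$ and $Q^l$. There are at most $N^4(3N)^{d-1}$ choices. By Lemma~\ref{Lem:OneColor}, each $\mathcal U$ has dimension $O((N\log N)^{d-1})$, with a constant depending only on $d$. This is at most $N^d$ if $N_0$ is large.

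These arrangements are independent of the two families of color $j$. We may therefore condition on the other colors and apply Lemma~\ref{Lem:Threshold}. Its conclusion holds for all $j$, all $\mathcal U$, and both families of color $j$, except with probability at most
\[2d\cdot N^4(3N)^{d-1}\cdot2N^{-d-5}=4d\,3^{d-1}N^{-2}.\]
This is at most $1/N$ if $N_0$ is large. Outside the exceptional event, Lemma~\ref{Lem:HN}\,(ii) gives
\begin{equation}\label{Eq:Tau}
\tau_{P^j_k}(\mathcal U)\subset T^\nu_{k-\eta}(\mathcal U)\subset T^{\nu'}_{k-a-\eta}(\mathcal U)\subset\tau_{Q^j_{k-a-2\eta}}(\mathcal U)
\end{equation}
whenever $k>a+2\eta$. The same holds with the two families exchanged and $b$ in place of $a$.

We now change the colors one at a time. For $0\le j\le d$, define a functor on $\mathcal K\times((0,1]^{\mathrm{op}})^d$ by
\[F^j(K;k_1,\dots,k_d)=M\big(K;Q^1_{k_1},\dots,Q^j_{k_j},P^{j+1}_{k_{j+1}},\dots,P^d_{k_d}\big).\]
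By \eqref{Eq:Tau}, there are transfers $F^{j-1}\to F^j$ lowering $k_j$ by $a+2\eta$, and transfers $F^j\to F^{j-1}$ lowering $k_j$ by $b+2\eta$. By (T3), they are natural in $K$ and in $k_l$ for $l\ne j$. By (T1) and (T2), they are natural in $k_j$ and their composites are structure maps. So they form an interleaving.

Composing these $d$ interleavings gives an interleaving of $F^0$ and $F^d$. It lowers every $k_j$ by $a+2\eta$ in one direction and by $b+2\eta$ in the other. Restricting it to $k_1=\dots=k_d$ proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Lower}}\label{Sec:Lower}
Let $F$ be a robust extension of the Rips filtration, with constant $L$. Fix an integer $t\ge2$, and put
\[q=t-1,\qquad c=2Lqt,\qquad k=2c+1.\]

\subsection{A Graph with Many Isolated Cliques}
Choose a prime $p$ with $k\le p\le2k$. Let $\Gamma\subset(\mathbb Z/p)^t$ consist of $k$ vectors of the form $(1,z,\dots,z^{t-1})$, so that any $t$ of them are linearly independent. Let $X=\Gamma\times(\mathbb Z/p)^t$. Call $(u,v)$ and $(u',v')$ \emph{adjacent} if
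\[u\ne u'\quad\text{and}\quad u\cdot v'=u'\cdot v.\]
Put adjacent points at distance $2k-1$, and all other distinct points at distance $2(2k-1)$. For $k\le r\le2k-1$, the complex $\Rips(X)_r$ is the clique complex of this graph.

Each symmetric $t\times t$ matrix $A$ over $\mathbb Z/p$ gives a clique
\[S_A=\{(u,Au)\mid u\in\Gamma\}\]
with $k$ vertices, and these $p^{t(t+1)/2}$ cliques are distinct. If $(u,v)\notin S_A$ is adjacent to $(u',Au')$, then $u'$ is orthogonal to the non-zero vector $Au-v$. This holds for at most $q$ elements $u'\in\Gamma$. Consequently,
\begin{equation}\label{Eq:Isolated}
\text{a clique with at least $t$ vertices in $S_A$ is contained in $S_A$.}
\end{equation}

We will show that the cliques $S_A$ give linearly independent classes in $H_0F(X)_{k,k}$. To see that this suffices, let $n=|X|=kp^t$. Then $n\le p^{t+1}$, so there are at least $n^{t/2}$ cliques $S_A$. As $t\to\infty$ we have $\log n\le(2+o(1))\,t\log t$ and $\log t\le\log\log n$. Hence $t/2\ge(\frac14-o(1))\log n/\log\log n$.

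\subsection{A Homotopy Limit over Deletions}
Let $\mathcal D$ be the poset of all subsets of $X$ with at most $q$ elements. Let $C$ be a functor from non-empty subsets of $X$ to chain complexes. For $Y\subset X$ with $|Y|>q$, let $\Phi C(Y)$ be the total complex of the double complex whose $s$-th column is
\[\bigoplus_{D_0\subsetneq\dots\subsetneq D_s\text{ in }\mathcal D}C(Y\setminus D_0),\qquad0\le s\le q.\]
Here $C_h$ is placed in total degree $h-s$. The differential between columns is the simplicial coboundary of the order complex of $\mathcal D$, where the face omitting $D_0$ uses the map $C(Y\setminus D_1)\to C(Y\setminus D_0)$. This is the Bousfield--Kan model \cite{BK} for the homotopy limit of $D\mapsto C(Y\setminus D)$. It is functorial in $Y$ and $C$, it is exact in $C$, and it preserves objectwise quasi-isomorphisms.

Replacing each $C(Y\setminus D_0)$ by $C(Y)$ gives a complex $\Psi C(Y)$ and a map $\Phi C(Y)\to\Psi C(Y)$. Since $\mathcal D$ has a minimum, $H_*\Psi C(Y)\cong H_*C(Y)$ naturally. We obtain a natural map
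\[\iota\colon H_0\Phi C(Y)\to H_0C(Y).\]

\begin{lemma}\label{Lem:Split}
Let $C(Y)$ be the simplicial chain complex of the clique complex on $Y$. Then $\bigoplus_AH_0\Phi C(S_A)\to H_0\Phi C(X)$ is injective.
\end{lemma}

\begin{proof}
Let $C'\subset C$ be spanned by the cliques with at most $q$ vertices. We claim that $\Phi C'(Y)$ is acyclic. Filter it by the dimension of the clique. The associated graded complex is a direct sum over the cliques $\sigma\subset Y$ with $|\sigma|\le q$. The summand of $\sigma$ has a basis indexed by the flags with $D_0\cap\sigma=\emptyset$. Up to a shift, it is the relative cochain complex of the order complexes of $\mathcal D$ and of
\[\mathcal D_\sigma=\{D\in\mathcal D\mid D\cap\sigma\ne\emptyset\}.\]
Both posets are contractible. The first has a minimum, and the second is contracted by $D\supset D\cap\sigma\subset\sigma$. This proves the claim.

We may therefore replace $C$ by $\bar C=C/C'$, which has a basis of cliques with at least $t$ vertices. By \eqref{Eq:Isolated}, such a clique lies in at most one $S_A$, and if it lies in none, then neither does any of its faces with at least $t$ vertices. Hence $\bigoplus_A\bar C(Y\cap S_A)$ is a direct summand of the complex $\bar C(Y)$, naturally in $Y$. It follows that $\bigoplus_A\Phi\bar C(S_A)$ is a direct summand of $\Phi\bar C(X)$.
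\end{proof}

\subsection{Independence of the Cliques}
For an index $a$, let $C_a(Y)$ be the singular chain complex of $F(Y)_a$, and let $E_a(Y)$ be the mapping cone of $\Phi C_a(Y)\to\Psi C_a(Y)$. By the \emph{shift by $m$} we mean the structure map that lowers the density by $m$ and raises the scale by $m$.

\begin{lemma}\label{Lem:Ghost}
The shift by $c$ induces zero on $H_*E_a(Y)$.
\end{lemma}

\begin{proof}
For $D\in\mathcal D$, the homology of the cone of $C_a(Y\setminus D)\to C_a(Y)$ is an extension formed from a kernel and a cokernel as in (F3). So it is annihilated by the shift by $2Lq$. Filtering $E_a(Y)$ by columns gives $t$ graded pieces, each a direct sum of shifted cones of this kind. Thus the shift by $2Lq$ takes a class represented in the columns $\ge s$ to a class represented in the columns $\ge s+1$. After $t$ such shifts, the class is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Lower}]
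Consider the indices
\[a_0=(k,k),\qquad a_1=(k-c,k+c),\qquad a_2=(1,2k-1),\]
each obtained from the previous one by the shift by $c$. By (F2), we can choose a point of $F(S_A)_{a_0}$. Let $z_A$ be its class in $H_0$. By Lemma~\ref{Lem:Ghost} and the long exact sequence of the cone, the image of $z_A$ at $a_1$ equals $\iota(y_A)$ for some $y_A\in H_0\Phi C_{a_1}(S_A)$.

Suppose that $\sum_A\lambda_Az_A=0$ in $H_0F(X)_{a_0}$. Then the class $\sum_A\lambda_Ay_A$ in $H_0\Phi C_{a_1}(X)$ lies in the kernel of $\iota$, so it comes from $H_1E_{a_1}(X)$. By Lemma~\ref{Lem:Ghost}, it vanishes in $H_0\Phi C_{a_2}(X)$.

By (F1), the functor $C_{a_2}$ is connected by objectwise quasi-isomorphisms to the functor of Lemma~\ref{Lem:Split}. So each $\lambda_Ay_A$ vanishes in $H_0\Phi C_{a_2}(S_A)$. Applying $\iota$, we find that $\lambda_A$ times the class of a point vanishes in $H_0F(S_A)_{a_2}$. Hence every $\lambda_A$ is zero, as required.
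\end{proof}

\end{document}
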